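\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\fr}{fillrank}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\tY}{\widetilde Y}

\title{Virtual homology slopes, symmetric matrices, and surface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Walsh showed that, for a finite regular cover of a 3--manifold with torus boundary, the homology carried by the solid tori of a Dehn-filling is computed by the eigenspaces of a symmetric rational matrix. We prove a converse for the finite covers of any fixed hyperbolic manifold with one cusp. Every symmetric rational matrix occurs, and along a suitable sequence of covers its copies account for all but a bounded number of eigenvalues. Hence the virtual homology slopes are exactly the totally real algebraic slopes, and every probability measure on the circle is their limiting distribution in some tower. For each rational slope we also find regular covers whose filling rank is nearly the number of boundary tori.
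\end{abstract}

\maketitle

\section{Introduction}

This paper determines which slopes are seen by the homology of the finite covers of a one-cusped hyperbolic 3--manifold, and in what proportions. The first half of the answer is:

\begin{theorem}\label{slopes}
Suppose $Y$ is a compact, oriented 3--manifold, bounded by a single torus $T$, whose interior is hyperbolic of finite volume. Let $\alpha,\beta$ be a basis of $H_1(T;\Z)$. For $t\in\R$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] For some finite cover $\tY$ there is a class in $H_2(\tY,\partial\tY;\R)$ whose boundary is non-zero and projects, from each boundary torus, to a multiple of $\alpha+t\beta$.
\item[\rm(ii)] The number $t$ is algebraic and all its Galois conjugates are real.
\end{itemize}
\end{theorem}

Such classes were studied by Cooper and Walsh \cite{CW}, who asked whether a hyperbolic manifold could have them for only one slope. The case of rational $t$ now follows readily from Agol's theorem \cite{Ag}, by virtually retracting an orbifold filling onto its core, and we do not regard it as new. Immersed essential surfaces of every rational slope were found by Baker and Cooper \cite{BC}, Przytycki and Wise \cite{PW}, and Cooper and Futer \cite{CF}. For irrational $t$ there is no filling to work with and no surface of slope $t$.

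We keep $Y,T,\alpha,\beta$ fixed from now on. Covers are connected and finite, and homology has rational coefficients, unless we say otherwise. A \emph{slope} is a point $t\in\C\cup\infty$, identified with the line in $H_1(T;\C)$ through $\alpha+t\beta$ (through $\beta$ if $t=\infty$). It is \emph{totally real} if it is $\infty$ or satisfies (ii); this does not depend on the basis. For a cover $\tY$, write $k(\tY)$ for the number of boundary tori and $K(\tY)$ for the kernel of $H_1(\partial\tY)\to H_1(\tY)$. Extending the definition in \cite{CW}, the \emph{filling rank} $\fr(t,\tY)$ is the dimension of the space of elements of $K(\tY)\otimes\C$ whose component on each torus projects into the line $t$. If it is positive, $t$ is a \emph{virtual homology slope} of the cover. For rational $t$, fill $\tY$ along the slopes which cover $t$. The filling rank is then the dimension of the span of the core curves in the homology of the filled manifold.

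The filling ranks of a cover add up to $k(\tY)$, which is at most the degree. The $PSL(2,\Z_p)$ covers used in \cite[Theorem 1.2]{CW} have some unspecified slope of filling rank at least $p$. This is roughly the cube root of the degree, and the square root of $k(\tY)$. We can choose the slope and raise either exponent to one.

\begin{theorem}\label{regular}
\begin{itemize}
\item[\rm(i)] For each totally real slope $t$ there are $c>0$ and a tower of regular covers $Y_j\to Y$, with degrees tending to infinity, such that $\fr(t,Y_j)\ge c\cdot\deg(Y_j\to Y)$.
\item[\rm(ii)] For each rational slope $t$, each $\epsilon>0$ and each cover $Y_0\to Y$, there is a regular cover $\tY\to Y$ which factors through $Y_0$ and has $\fr(t,\tY)\ge(1-\epsilon)\,k(\tY)$.
\end{itemize}
\end{theorem}

By transfer, the slope which dies in $H_1(Y)$ has positive filling rank in every cover. So for any other slope (ii) fails with $\epsilon=0$.

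The main theorem of \cite{CW} identifies the filling ranks of a regular cover with the eigenvalue multiplicities of a symmetric rational matrix, the \emph{boundary matrix}. It does not say which matrices arise from a given $Y$. In the realization result sketched in \cite[Proposition 3.9]{CW}, the manifold is built to suit the matrix. Our main result is that each hyperbolic $Y$ already produces them all.

\begin{theorem}\label{main}
Let $A$ be a symmetric rational $n\times n$ matrix with $n\ge2$, and let $Y_0\to Y$ be a cover. There are a cover $Y'\to Y_0$, an epimorphism $\phi\colon\pi_1Y'\to\Z$ and an integer $e\ge1$ with the following property. If $m$ is coprime to $e$ and $Y'_m\to Y'$ is the $m$--fold cyclic cover defined by $\phi$, then for every slope $t$
\[
\fr(t,Y'_m)=\fr(t,Y')+(m-1)\dim\ker(A-tI).
\]
\end{theorem}

The last term is zero when $t=\infty$. Thus, up to similarity, the boundary matrix of $Y'_m$ is that of $Y'$ together with $m-1$ copies of $A$. Define the \emph{slope measure} of a cover to be the probability measure
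\[
\mu(\tY)=\frac1{k(\tY)}\sum_t\fr(t,\tY)\,\delta_t .
\]
The second half of the answer is:

\begin{corollary}\label{measures}
\begin{itemize}
\item[\rm(i)] The limits in total variation of slope measures of covers of $Y$ are exactly the probability measures on the set of totally real slopes which give equal mass to Galois conjugates.
\item[\rm(ii)] Every Borel probability measure on $\R\cup\infty$ is the weak limit of $\mu(Y_j)$ for some tower $(Y_j)$ which eventually factors through each cover of $Y$.
\end{itemize}
\end{corollary}

We do not know whether the corollary holds with regular covers. Theorem \ref{regular}(ii) gives its second part, with regular covers, for point masses.

The closest earlier result we know is Sun's theorem \cite{Sun} that $Y$ virtually dominates every compact oriented 3--manifold with toral boundary. It does not prescribe the maps between boundary tori, so it does not determine slopes on $T$. We borrow Sun's general plan, which is to immerse a complex with surfaces in place of 2--cells and then retract onto it virtually. Our surfaces come from a combination argument and need not be nearly geodesic.

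Section \ref{linear} contains the linear algebra. Section \ref{surfaces} constructs a subgroup of $\pi_1Y$ which encodes $A$, and Section \ref{fillings} provides the finite covers. The results above are proved in Section \ref{applications}, which ends with an example.

\section{Linear algebra}\label{linear}

Let $\tY$ be a cover with boundary tori $T_1,\dots,T_k$, where $T_i\to T$ has degree $d_i$. For $\sigma\in H_1(T;\C)$ let $\sigma_i\in H_1(T_i;\C)$ be the class which projects to $\sigma$. For $x\in\C^k$ put $x\sigma=\sum x_i\sigma_i$. The intersection forms $\iota$ on $\partial\tY$ and $T$ are related by
\[
\iota(x\sigma,y\tau)=\iota(\sigma,\tau)\langle x,y\rangle,\qquad\text{where}\quad\langle x,y\rangle=\sum x_iy_i/d_i .
\]
If $\sigma$ spans the slope $t$, set $E_t=E_t(\tY)=\{x: x\sigma\in K(\tY)\otimes\C\}$. Its dimension is $\fr(t,\tY)$. The next lemma is the argument of \cite[Section 3]{CW}, with weights added to allow irregular covers.

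\begin{lemma}\label{eigen}
The spaces $E_t$ are pairwise orthogonal, and $\C^k=\bigoplus_tE_t$. Only totally real slopes contribute, and Galois conjugate slopes have the same filling rank.
\end{lemma}

\begin{proof}
By duality, $K(\tY)$ has dimension $k$ and $\iota$ vanishes on it. This gives orthogonality. The form $\langle\ ,\ \rangle$ is positive definite on $\R^k$, so at most $k$ rational slopes have $E_t\neq0$. After a change of basis we may therefore assume $E_\infty=0$. Then $K(\tY)=\{x\alpha+(Bx)\beta\}$ for a rational matrix $B$, and $E_t=\ker(B-tI)$. The vanishing of $\iota$ says that $\langle x,By\rangle=\langle Bx,y\rangle$. So $B$ is a rational matrix which is diagonalizable over $\R$, and the lemma follows.
\end{proof}

The following fact goes back to Krakowski \cite{Kr}.

\begin{lemma}\label{symmetric}
If $f$ is the minimal polynomial of a totally real number $t$, then $f^4$ is the characteristic polynomial of a symmetric rational matrix.
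\end{lemma}

\begin{proof}
The trace form on $\Q(t)$ is positive definite, and multiplication by $t$ is self-adjoint for it. Diagonalize the form over $\Q$. Each positive rational $a$ is the norm of a rational quaternion, so $a(x_1^2+\dots+x_4^2)$ is rationally equivalent to $x_1^2+\dots+x_4^2$. Hence $\Q(t)^4$ has an orthonormal basis over $\Q$. Take the matrix of multiplication by $t$ in this basis.
\end{proof}

For regular covers, one vector is enough to give a lower bound on the filling rank.

\begin{lemma}\label{onevector}
Let $E\subset\R^k$ be a subspace invariant under a transitive group of coordinate permutations, and let $0\ne v\in E$. Then $\dim E\ge k\,v_i^2/\|v\|^2$ for every $i$, where $\|\cdot\|$ is the standard norm. In particular, if $v$ has at most $s$ non-zero entries then $\dim E\ge k/s$.
\end{lemma}

\begin{proof}
Let $p$ be orthogonal projection onto $E$. Its diagonal entries $\|pe_i\|^2$ are all equal, so $\dim E=k\|pe_i\|^2$. Also $|v_i|=|v\cdot pe_i|\le\|v\|\,\|pe_i\|$. For the last statement use an entry of largest absolute value.
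\end{proof}

\section{Closed surfaces and relations between cusps}\label{surfaces}

Regard $\Gamma=\pi_1Y$ as a Kleinian group, with peripheral subgroup $P=\langle\alpha,\beta\rangle$, and let $\Gamma_0<\Gamma$ have finite index. The limit set and domain of discontinuity of a subgroup $G$ are written $\Lambda(G)$ and $\Omega(G)$. We use three known results.

\begin{itemize}
\item[(a)] A finitely generated subgroup of $\Gamma$ is geometrically finite or is a virtual fiber group \cite{AgT,CG,Ca}. So it is convex cocompact if it has no parabolics, and it is geometrically finite if it contains $\Z^2$.
\item[(b)] Finitely generated subgroups of $\Gamma$ are separable \cite{Wi,Ag}.
\item[(c)] Every round annulus in $\Sph$ contains, as an essential curve, the limit set of a closed quasi-Fuchsian surface subgroup of $\Gamma_0$. This is due to Cooper and Futer \cite[Theorem 1.1]{CF} and Kahn and Wright \cite{KW}, building on Kahn and Markovic \cite{KM}.
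\end{itemize}

We begin with two combination lemmas. The first is a form of the Klein--Maskit theorem \cite{Ma}.

\begin{lemma}\label{pingpong}
Let $G_0,\dots,G_r$ be subgroups of $\Gamma$, and let $G$ be the group they generate. For $1\le i\le r$ let $C_i<G_0\cap G_i$, and let $U_i$ be a non-empty, proper, $C_i$--invariant open subset of $\Sph$. Assume that
\begin{enumerate}
\item for $g\in G_0$, the set $gU_i$ meets $U_j$ only if $i=j$ and $g\in C_i$;
\item $h(\Sph\setminus U_i)\subset U_i$ for all $h\in G_i\setminus C_i$.
\end{enumerate}
Then $G$ is obtained by amalgamating each $G_i$ to $G_0$ along $C_i$, and every parabolic of $G$ is conjugate in $G$ into one of $G_0,\dots,G_r$. An open subset of $\Omega(G_0)$ which misses all $G_0$--translates of the $U_i$ lies in $\Omega(G)$.
\end{lemma}

\begin{proof}
An element of the abstract amalgam which is not conjugate into a vertex group is conjugate to a word $w=h_1g_1\cdots h_sg_s$ with $s\ge1$. Here $h_j\in G_{i_j}\setminus C_{i_j}$ and $g_j\in G_0$, and $g_j\notin C_{i_j}$ whenever $i_j=i_{j+1}$, with $j$ read modulo $s$. By (1) and (2), $h_jg_j$ maps the closure of $U_{i_{j+1}}$ into $U_{i_j}$. So $w\overline U\subset U$ for $U=U_{i_1}$, and $w$ acts non-trivially. The sets $\bigcap_{j\ge0}w^j\overline U$ and $\bigcap_{j\ge0}w^{-j}(\Sph\setminus U)$ are non-empty, compact, disjoint and $w$--invariant, so $w$ is not parabolic. Likewise, a reduced word representing an element of $G\setminus G_0$ carries an open set as in the last statement into a $G_0$--translate of some $U_i$, and hence off itself.
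\end{proof}

The second is essentially Gitik's theorem \cite{Gi}; compare \cite{BC}. We give the proof because we need to locate the limit set.

\begin{lemma}\label{join}
Let $Q_0,Q_1<\Gamma$ be convex cocompact, and let $Z\subset\Sph$ be a compact set disjoint from both limit sets. There are finite index subgroups $Q_i'<Q_i$ containing $I=Q_0\cap Q_1$ such that $J=\langle Q_0',Q_1'\rangle$ is convex cocompact and $\Lambda(J)\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Let $o$ be the center of the ball model and put $|g|=d(o,go)$. If $q_i\in Q_i$ and $d(q_0o,q_1o)$ is bounded, then $q_0^{-1}q_1$ takes finitely many values. Two pairs giving the same value differ by left multiplication by an element of $I$. So points within a bounded distance of both $Q_0o$ and $Q_1o$ are within a bounded distance of $Io$. In particular $I$ is convex cocompact.

We claim there is a constant $c$ such that the Gromov product $p=(qo\,|\,q'o)_o$ is at most $c$ whenever $q\in Q_i$ is shortest in $Iq$ and $q'\in Q_{1-i}$. The point of $[o,qo]$ at distance $p$ from $o$ is uniformly close to both orbits. So it is within a uniform distance $c$ of $ao$ for some $a\in I$. Then $|q|\le|a^{-1}q|\le c+|q|-p$, which proves the claim.

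Let $\lambda$ be large. By (b), we can choose the $Q_i'$ so that all their elements outside $I$ have length at least $\lambda$. Each $g\in J\setminus I$ is a product $h_1\cdots h_l$ of elements taken alternately from $Q_0'\setminus I$ and $Q_1'\setminus I$. By moving elements of $I$ to the right, we make $h_j$ shortest in $h_jI$ for each $j<l$. The broken geodesic through the points $h_1\cdots h_jo$ now has segments of length at least $\lambda$, and Gromov product at most $c$ at each corner. For large $\lambda$, the usual local-to-global estimate gives
\[
|g|\ge\tfrac12\textstyle\sum_j|h_j|\qquad\text{and}\qquad(h_1o\,|\,go)_o\ge\lambda-c',
\]
with $c'$ independent of $\lambda$. By the first inequality the orbit map of $J$ is a quasi-isometric embedding, so $J$ is convex cocompact. By the second, $go$ is within Euclidean distance $O(e^{-\lambda})$ of $h_1o$. As $\lambda\to\infty$, the points $h_1o$ approach $\Lambda(Q_0)\cup\Lambda(Q_1)$ uniformly. Since $\Lambda(I)\subset\Lambda(Q_0)$, it follows that $\Lambda(J)$ misses $Z$ for large $\lambda$.
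\end{proof}

A \emph{strip} for a loxodromic element $\gamma$ is a connected, $\gamma$--invariant open set $U\subset\Sph\setminus\Fix\gamma$ such that $U/\langle\gamma\rangle$ is an annulus. We show that every strip, however thin, accommodates a closed surface through $\gamma$. As in \cite{BC,CF}, the new surface is a boundary component of a union of old ones.

\begin{lemma}\label{strip}
Let $U$ be a strip for $\gamma\in\Gamma_0$. There is a closed orientable surface group $\Sigma<\Gamma_0$ without parabolics, in which $\gamma$ is represented by a non-separating simple closed curve, such that $h(\Sph\setminus U)\subset U$ for all $h\in\Sigma\setminus\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
Choose parallel smooth core curves $\ell_-,\ell,\ell_+$, in this order, in the annulus $R=U/\langle\gamma\rangle$. Let $R_\pm\subset R\setminus\ell$ be thin closed annuli about $\ell_\pm$, and let $\tilde\ell\subset U$ be the pre-image of $\ell$. In the interior of each $R_\pm$ place a cyclic chain of an even number of small round discs, running once along $\ell_\pm$. Arrange that the boundary circles of consecutive discs cross, and that discs of the same parity have disjoint closures. Lift each disc to $U$ and enlarge it slightly to an open disc $U_j$, preserving the disjointness in $R$.

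Apply (c) to a thin round annulus in $U_j$ about the original circle, to get a closed surface group $H_j<\Gamma_0$. If the annuli are thin enough, the $\langle\gamma\rangle$--translates of the curves $\Lambda(H_j)$ form two bi-infinite chains, one over each $R_\pm$, in which consecutive curves meet. The set $\Sph\setminus U_j$ is compact in $\Omega(H_j)$, so only finitely many elements of $H_j$ fail to move it off itself. Passing to a finite index subgroup, we may assume that only the identity fails.

Let $Q_0$ be generated by $\gamma$ and the $H_j$ of even parity in both chains. Define $Q_1$ similarly, using odd parity. Apply Lemma \ref{pingpong} with $G_0=\langle\gamma\rangle$ and trivial $C_j$. It shows that $Q_i$ has no parabolics, so is convex cocompact, and that $\tilde\ell\subset\Omega(Q_i)$. Now apply Lemma \ref{join}, taking for $Z$ a compact arc of $\tilde\ell$ which maps onto $\ell$. This gives a convex cocompact group $J$ which contains $\gamma$ and a finite index subgroup of each $H_j$, and has $\tilde\ell\subset\Omega(J)$.

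Write $J$ as a free product of one-ended groups and a free group. Each curve of the two chains is the limit set of a closed surface subgroup of $J$, and this subgroup lies in a unique conjugate of a one-ended factor. Convex cocompact subgroups whose limit sets meet have non-trivial intersection. So all the surface groups of one chain lie in the same conjugate $J_1$. Then $\gamma$ normalizes $J_1$, and hence lies in $J_1$. The other chain also gives a conjugate containing $\gamma$, which must again be $J_1$. Thus $J_1$ is convex cocompact, and its limit set is connected, contains both chains and misses $\tilde\ell$.

Let $\Delta$ be the component of $\Omega(J_1)$ containing $\tilde\ell$. It is a disc on which its stabilizer $\Sigma$ acts freely and cocompactly. So $\Sigma$ is a closed orientable surface group containing $\gamma$. Each chain is path connected and $\gamma$--invariant, so its image contains a loop which is essential in $R_\pm$. The image of $\Delta$ misses these loops, so it stays in a compact sub-annulus of $R$. Therefore
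\[
\Lambda(\Sigma)\subset\overline\Delta\subset U\cup\Fix\gamma .
\]

Put $D=\Sph\setminus U$. Then $D\cap\Lambda(\Sigma)=\Fix\gamma$, and $D\setminus\Fix\gamma$ is the $\langle\gamma\rangle$--orbit of a compact subset of $\Omega(\Sigma)$. Hence the elements $h\in\Sigma$ with $hD\cap D\ne\emptyset$ form finitely many double cosets of $\langle\gamma\rangle$. By (b), we may replace $\Sigma$ by a finite index subgroup which contains $\gamma$ and misses the non-trivial double cosets among these. By Scott's theorem \cite{Sc}, $\gamma$ lifts to a simple curve in a further finite cover of the surface. If this curve separates, pass to a double cover which is non-trivial on both sides of it. Its lifts there are non-separating.
\end{proof}

\begin{proposition}\label{complex}
Let $A$ be a symmetric rational $n\times n$ matrix with $n\ge2$. There is a subgroup $\Pi<\Gamma_0$ which is the fundamental group of a complex $X=W\cup S_1\cup\dots\cup S_n$ with the following properties.
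\begin{itemize}
\item[\rm(i)] $W$ is a boundary connected sum of $n$ copies of $T\times[0,1]$, and $\pi_1W=P_1*\dots*P_n$. Here $P_i$ is generated by $a_i=g_i\alpha^\nu g_i^{-1}$ and $b_i=g_i\beta^\nu g_i^{-1}$, for some $g_i\in\Gamma$ and $\nu\ge1$.
\item[\rm(ii)] $S_i$ is a closed oriented surface which meets $W$ in one simple closed curve $\gamma_i$. This curve is loxodromic and does not separate $S_i$. The $S_i$ are disjoint, and the classes of the $\gamma_i$ are a basis of
\[
L=\Big\{\sum_i x_ia_i+(Ax)_ib_i\ :\ x\in\Q^n\Big\}\subset H_1(W).
\]
\item[\rm(iii)] Every parabolic of $\Pi$ is conjugate in $\Pi$ into some $P_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose distinct conjugates $g_iPg_i^{-1}$, and round discs with disjoint closures about their fixed points. If $\nu$ is large and suitably divisible, then $P_i<\Gamma_0$, and each non-trivial element of $P_i$ maps the complement of the $i$'th disc into that disc. This is the classical Klein combination. The group $F$ generated by the $P_i$ is their free product, and its parabolics are conjugate into the factors. Removing the $n$ horocusps from $(\Hy\cup\Omega(F))/F$ leaves a manifold $W$ as in (i).

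The surface $\partial_0W=\Omega(F)/F$ is the oriented connected sum of the tori $\Omega(P_i)/P_i$. So $H_1(\partial_0W;\Z)\to H_1(W;\Z)$ is an isomorphism. Since the $g_i$ preserve orientation, the classes $a_i,b_i$ form a symplectic basis for one orientation of $\partial_0W$. As $A$ is symmetric, $L$ is Lagrangian. In particular $L$ meets each $H_1(P_i)$ in at most a line. Since $n\ge2$, the lattice of integral points of $L$ has a basis avoiding these lines. This basis extends to an integral symplectic basis, so it is represented by disjoint simple closed curves $\gamma_1,\dots,\gamma_n\subset\partial_0W$. None of them is conjugate into a $P_i$, so they are loxodromic.

Take disjoint open annuli about the $\gamma_i$. The pre-image of the $i$'th annulus in $\Omega(F)$ has a component $U_i$ with stabilizer $\langle\gamma_i\rangle$, and this is a strip for $\gamma_i$. Let $\Sigma_i=\pi_1S_i$ be the group which Lemma \ref{strip} provides for it. Lemma \ref{pingpong} applies with $G_0=F$, $G_i=\Sigma_i$ and $C_i=\langle\gamma_i\rangle$. It shows that these groups generate a copy of $\pi_1X$ and that (iii) holds.
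\end{proof}

By (a), $\Pi$ is geometrically finite. By (iii), its maximal parabolic subgroups have rank two. We realize the inclusion $\Pi<\Gamma$ by a map $X\to Y$ which sends the $n$ boundary tori of $W$ to $T$ by covering maps.

\section{Dehn-fillings of groups}\label{fillings}

Call two subgroups \emph{independent} if every conjugate of one meets the other in a finite group. Cocompact Kleinian groups are virtually special \cite{BW,Ag}. So the following is a case of a theorem of Shepherd \cite[Theorem 1.6]{Sh}, which extends work of Haglund and Wise.

\begin{theorem}\label{retract}
Let $H_1,\dots,H_r$ be pairwise independent quasiconvex subgroups of a cocompact Kleinian group $G$. There are a finite index normal subgroup $\dot G$ and homomorphisms $\rho_i\colon\dot G\to H_i$ such that $\rho_i$ is the identity on $H_i\cap\dot G$, and is trivial on $gH_jg^{-1}\cap\dot G$ for all $g\in G$ and $j\ne i$.
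\end{theorem}

We are free to shrink $\dot G$, and we always take it torsion-free. We record two facts to be used with this theorem.

First, a quasiconvex subgroup $H$ of infinite index is independent of some infinite cyclic subgroup. Indeed, the geodesics with both ends in a single translate of $\Lambda(H)$ form a closed nowhere dense set, whereas the axes of $G$ are dense.

Second, suppose $H$ is independent of an infinite abelian subgroup $H_1$. Dividing $G$ by the intersection of the conjugates of $\ker\rho_1$ gives an epimorphism
\begin{equation}\label{theta}
\theta\colon G\to V,\qquad V\text{ virtually abelian},\quad\theta(H)\text{ finite},\quad\theta(H_1)\text{ infinite}.
\end{equation}

The next statement combines Thurston's Dehn-filling theorem \cite{Th} with results of Agol, Groves and Manning \cite[Propositions 4.3 and 4.4]{AGM}; see also \cite[Section 4]{GM}. These give relative quasiconvexity, which implies quasiconvexity here because the image of $P$ is virtually cyclic.

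\begin{theorem}\label{fill}
Let $\sigma\in P$ be primitive. For large $q$, the quotient $\Gamma(q\sigma)$ of $\Gamma$ by the normal closure of $\sigma^q$ is a cocompact Kleinian group, and the core of the orbifold filling is a geodesic. Suppose $\Pi<\Gamma$ is geometrically finite and its maximal parabolic subgroups have rank two. For large and suitably divisible $q$, the image of $\Pi$ in $\Gamma(q\sigma)$ is quasiconvex, and the kernel of $\Pi\to\Gamma(q\sigma)$ is generated by the conjugates of $\sigma^q$ which lie in $\Pi$.
\end{theorem}

A cover to which $X$ lifts may have many cusps besides those of $W$. To control them we fill along many different slopes and appeal to orthogonality.

\begin{proposition}\label{extend}
Let $\Pi$ be as in Proposition \ref{complex}. There is a cover $Y'$ with $\Pi<\pi_1Y'<\Gamma_0$ such that
\begin{itemize}
\item[\rm(i)] the boundary tori of $W$ map to distinct boundary tori $T_1,\dots,T_n$ of $Y'$;
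\item[\rm(ii)] every class in $H^1(\Pi)$ which vanishes on all the $P_i$ extends to a class in $H^1(Y')$ which is non-zero on every boundary torus other than $T_1,\dots,T_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a rational slope $\sigma$. We claim that some finite index subgroup $\Gamma'$ containing $\Pi$ has the following property.
\begin{itemize}
\item[$(*_\sigma)$] Every $\xi\in H^1(\Pi)$ which vanishes on the parabolics of slope $\sigma$ extends to a class on $\Gamma'$ which vanishes on the parabolics of slope $\sigma$.
\end{itemize}
Let $G=\Gamma(q\sigma)$ be as in Theorem \ref{fill}, and let $H$ be the image of $\Pi$. Each such $\xi$ descends to $H$. Take $\rho\colon\dot G\to H$ from Theorem \ref{retract} with $r=1$. Average $\xi\circ\rho$ over the action of the finite group $H\dot G/\dot G$ on $H^1(\dot G)$. The result is invariant, so it extends to $H\dot G$. It agrees with $\xi$ on $H\cap\dot G$, and hence on $H$. Parabolics of slope $\sigma$ have finite order in $G$, so the pre-image $\Gamma'$ of $H\dot G$ satisfies $(*_\sigma)$.

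This property passes to smaller subgroups which contain $\Pi$. So we may choose $\Gamma'=\pi_1Y'<\Gamma_0$ satisfying $(*_\sigma)$ for $n+2$ distinct rational slopes, one of which is $\alpha$.

Consider the class on $W$ which is $1$ on $b_i$ and $0$ on the other basis elements. It extends over $X$, because $\gamma_j$ does not separate $S_j$. By $(*_\alpha)$ it extends over $Y'$. The extension is non-zero on $T_i$ and zero on $T_j$ for $j\ne i$. This proves (i).

Let $T'$ be another boundary torus of $Y'$. Suppose that the image of $H_1(T')$ in $H_1(Y')$ is contained in the image of $H_1(\Pi)$. Let $\sigma$ be one of the chosen slopes. A curve of slope $\sigma$ on $T'$ is then homologous to some $z\in H_1(\Pi)$. By $(*_\sigma)$, every class on $\Pi$ which vanishes on the parabolics of slope $\sigma$ vanishes on $z$. So $z$ is a linear combination of curves of slope $\sigma$ on the tori of $W$. Thus $E_\sigma(Y')$ contains a non-zero rational vector supported on $T_1,\dots,T_n,T'$. By Lemma \ref{eigen}, we obtain $n+2$ non-zero orthogonal vectors in a Euclidean space of dimension $n+1$, which is impossible.

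Hence for each such $T'$, some class in $H^1(Y')$ vanishes on $\Pi$ but not on $T'$. To obtain (ii), extend the given class using $(*_\alpha)$, and then add a generic class which vanishes on $\Pi$.
\end{proof}

The rest of this section prepares for Theorem \ref{regular}(ii). The next lemma is an adaptation of the induction on height in \cite{AGM} and \cite[Appendix A]{Ag}. Liu \cite{Liu} uses that induction in a similar way.

\begin{lemma}\label{height}
Let $G$ be a virtually special hyperbolic group, $H$ a quasiconvex subgroup, and $C$ an almost malnormal, virtually cyclic subgroup. Suppose $\theta\colon G\to V$ is a homomorphism with $\theta(H)$ finite and $\theta(C)$ infinite. Then $\theta$ factors through a virtually special hyperbolic quotient of $G$ in which $H$ has finite image and $C$ embeds as an almost malnormal subgroup.
\end{lemma}

\begin{proof}
A finite almost malnormal family $\mathcal Q$ of quasiconvex subgroups makes $G$ relatively hyperbolic. A \emph{filling} is the quotient by the normal closure of subgroups $N_Q\lhd Q$, one for each $Q\in\mathcal Q$. It is \emph{sufficiently long} if the $N_Q$ avoid a suitable finite set of non-trivial elements. We use the following results.
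\begin{enumerate}
\item In a sufficiently long filling, the groups $Q/N_Q$ embed and form an almost malnormal family \cite[Theorem 1.1]{Os}.
\item There are finite index subgroups of the groups $Q$ such that every filling along finite index $N_Q$ contained in them is hyperbolic and virtually special \cite{Wi}, \cite[Corollary 2.8]{AGM2}.
\item The subgroup $H$ has finite height, which is zero exactly when $H$ is finite. If $H$ is infinite, it induces a family $\mathcal Q$ as above, each member of which has a finite index subgroup conjugate into $H$. There are finite index subgroups of these groups $Q$ such that every sufficiently long filling along finite index $N_Q$ contained in them takes $H$ to a quasiconvex subgroup of smaller height \cite[Appendix A]{Ag}.
\end{enumerate}

We induct on the height, and there is nothing to prove if it is zero. Otherwise take $\mathcal Q$ from (3). Each $\theta(Q)$ is finite, while $\theta|C$ has finite kernel. So $Q$ and $C$ are independent, and $\mathcal Q\cup\{C\}$ is an almost malnormal family. Since $G$ is residually finite, we can choose finite index $N_Q<Q\cap\ker\theta$ so that (2) and (3) apply to $\mathcal Q$, and (1) applies to $\mathcal Q\cup\{C\}$ with $N_C=1$. The two fillings are the same group. It satisfies the hypotheses of the lemma with smaller height.
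\end{proof}

The next theorem applies in particular to any primitive closed geodesic in a closed orientable hyperbolic 3--manifold.

\begin{theorem}\label{geodesic}
Let $G$ be a cocompact Kleinian group and $c$ the oriented axis of a loxodromic element. Assume that the stabilizer $C$ of this axis preserves its orientation. For each $\epsilon>0$, every finite index subgroup of $G$ contains a torsion-free finite index subgroup $N\lhd G$ with the following property. The $k=[G:NC]$ closed geodesics in $\Hy/N$ covered by translates of $c$ span a subspace of $H_1(\Hy/N)$ of dimension at least $(1-\epsilon)k$.
\end{theorem}

\begin{proof}
The group $C$ is abelian, virtually cyclic and almost malnormal. In any quotient of $\Hy$, call the images of the translates of $c$ the \emph{cores}. Apply Theorem \ref{retract} to $C$ and an infinite cyclic group independent of it, with $\dot G$ inside the given subgroup. In $M=\Hy/\dot G$ one core, and hence every core, is non-zero in homology. Moreover some non-zero $\eta\in H^1(M)$ vanishes on all the cores.

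Choose $\xi\in H^1(M)$ which is non-zero on every core. We may assume that $\xi$ is not fibered. Indeed, a fibered cone is a rational polyhedral cone which contains no line, and its frontier consists of non-fibered classes \cite{ThN}. So if $\xi$ is fibered we can replace it by $\xi+s\eta$ for a suitable $s\in\Q$. (Compare \cite[Lemma 5.4]{CW}.)

Take an embedded incompressible surface dual to a multiple of $\xi$, and a component $S$ which has non-zero intersection number with some core. If $S$ were a fiber, the other components would be parallel to it and $\xi$ would be fibered. So $S$ is non-separating and is not a fiber. Hence $H=\pi_1S$ is quasiconvex \cite{Bo,Th}. As $\xi$ vanishes on $H$ and on no core, $H$ is independent of $C$.

Apply Lemma \ref{height} to the product of the map \eqref{theta} with $G\to G/\dot G$. We obtain a quotient $\bar G=G/N_\infty$ with $N_\infty<\dot G$. The cores $c_x$ of the infinite cover $M_\infty=\Hy/N_\infty$ form a locally finite family indexed by $x\in\bar G/C$. Each class $z\in H_2(M_\infty;\R)$ defines a finitely supported function $x\mapsto z\cdot c_x$. These functions form a $\bar G$--invariant space $\mathcal E$. Since $H$ has finite image in $\bar G$, a finite cover of $S$ lifts to $M_\infty$. Its intersection numbers with the cores lying over a suitable core of $M$ have non-zero sum. So $\mathcal E\ne0$, and there is $u\in\mathcal E$ which takes the value $1$ at the trivial coset $x_0$.

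Let $h\in C$ have infinite order. It fixes $x_0$. By almost malnormality, $\langle h\rangle$ acts freely on the other cosets. After replacing $h$ by a power, the supports of the functions $h^ju$ meet pairwise only in $x_0$. Then $v=\frac1r\sum_{j=1}^rh^ju$ lies in $\mathcal E$ and satisfies
\[
v(x_0)=1,\qquad\|v\|^2\le1+\|u\|^2/r .
\]
Fix $r$ so that $\|v\|^{-2}\ge1-\epsilon$.

Quasiconvex subgroups of $\bar G$ are separable \cite{HW}. So there is a finite index $N\lhd G$, with $N_\infty<N<\dot G$, such that the support of $v$ injects into $G/NC$. Let $E\subset\R^k$ be the space of vectors of intersection numbers of classes in $H_2(\Hy/N;\R)$ with the cores. It is $G$--invariant, and by Poincar\'e duality its dimension is that of the span of the cores. Pushing forward a class which defines $v$ gives a vector in $E$ with the same non-zero entries as $v$. Lemma \ref{onevector} now gives $\dim E\ge(1-\epsilon)k$.
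\end{proof}

\section{Applications to 3--manifolds}\label{applications}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma_0=\pi_1Y_0$. Take $X$ from Proposition \ref{complex} and $Y'$ from Proposition \ref{extend}. Define an epimorphism $\phi_X\colon\pi_1X\to\Z$ which is zero on $W$ and is given on $S_i$ by intersection number with $\gamma_i$. Extend it as in Proposition \ref{extend}(ii), and rescale the extension to an epimorphism $\phi\colon\pi_1Y'\to\Z$. Then $\phi$ restricts on $X$ to $e_0\phi_X$ for some integer $e_0\ge1$. It vanishes on $T_1,\dots,T_n$. It maps the group of every other boundary torus onto a subgroup of finite index in $\Z$. Let $e$ be the product of $e_0$ and these indices.

Suppose $m$ is coprime to $e$. In $Y'_m$, each of $T_1,\dots,T_n$ has $m$ lifts, while every other boundary torus has connected pre-image. So
\begin{equation}\label{count}
k(Y'_m)=k(Y')+(m-1)n .
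\end{equation}
The induced cover $X_m\to X$ contains $m$ copies $W^1,\dots,W^m$ of $W$. Their $mn$ boundary tori map to distinct boundary tori of $Y'_m$. For $w\in H_1(W;\C)$, write $w^j$ for its copy in $W^j$. The pre-image of $S_i$ consists of $m$ copies of $S_i$ cut open along $\gamma_i$, joined in a single cycle. Hence $\gamma_i^1,\dots,\gamma_i^m$ are homologous in $X_m$. Since the $\gamma_i$ span $L$, it follows that $w^1,\dots,w^m$ are homologous in $X_m$ for every $w\in L\otimes\C$.

If $Ax=tx$, then $\sum_ix_i(a_i+tb_i)$ lies in $L\otimes\C$. So for each $y\in\C^m$ with $\sum y_j=0$, the cycle
\begin{equation}\label{cycle}
\sum_{i,j}x_iy_j\,(a_i^j+tb_i^j)
\end{equation}
is null-homologous in $X_m$, and therefore in $Y'_m$. It has slope $t$ on each torus. These cycles span a subspace of $E_t(Y'_m)$ of dimension $(m-1)\dim\ker(A-tI)$, which projects to zero in $H_1(\partial Y';\C)$. On the other hand, transfer shows that $E_t(Y'_m)$ projects onto $E_t(Y')$. Thus
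\[
\fr(t,Y'_m)\ge\fr(t,Y')+(m-1)\dim\ker(A-tI).
\]
Sum over all slopes. Since $A$ is diagonalizable, Lemma \ref{eigen} and \eqref{count} show that the two sides have the same sum. So equality holds for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes} and Corollary \ref{measures}]
Condition (i) of Theorem \ref{slopes} says that $t$ has positive filling rank in some cover. It implies (ii) by Lemma \ref{eigen}. The converse follows from Lemma \ref{symmetric} and Theorem \ref{main}.

By Lemma \ref{eigen}, slope measures are Galois invariant and are carried by the totally real slopes. Both properties pass to limits in total variation. Conversely, a measure with these properties is a limit of such measures which have finite support and rational masses. Given one of the latter, change basis so that $\infty$ is not in its support. It is then the normalized eigenvalue counting measure of a direct sum $A$ of matrices from Lemma \ref{symmetric}. By Theorem \ref{main}, $\mu(Y'_m)$ converges to it in total variation. This proves Corollary \ref{measures}(i).

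The normalized eigenvalue counting measures of rational diagonal matrices are weakly dense in the probability measures on $\R\cup\infty$. For (ii), construct $Y_{j+1}$ by applying Theorem \ref{main}, with $Y_0$ a common cover of $Y_j$ and all covers of degree at most $j$. Choose $A$ and $m$ so that $\mu(Y_{j+1})$ is within $1/j$ of the given measure, in a metric for the weak topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
For (i), change basis so that $t\ne\infty$, and take $A$ from Lemma \ref{symmetric}. Keep the notation of the proof of Theorem \ref{main}. Fix $m>1$ coprime to $e$, and a non-zero real cycle $z$ of the form \eqref{cycle}.

Let $H$ be the image of $\Pi$ in $\Gamma(q\alpha)$, with $q$ as in Theorem \ref{fill}. It is quasiconvex, and it is obtained from $\Pi$ by replacing each $P_i$ with an infinite virtually cyclic quotient. Each $\gamma_i$ is conjugate to a cyclically reduced word of length at least two in $P_1*\dots*P_n$. For large $q$ this word stays reduced in the free product of the quotients. So $H$ is still an amalgam along infinite cyclic groups, and its rational Euler characteristic is $1-n+\sum\chi(S_i)<0$. A cocompact Kleinian group has Euler characteristic zero, so $H$ has infinite index. Now \eqref{theta} gives an epimorphism $\theta$ from $\Gamma$ onto an infinite virtually abelian group $V$, with $\theta(\Pi)$ finite.

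Let $N_0$ be the normal core of $\pi_1Y'_m$ in $\Gamma$. Let $V_1>V_2>\cdots$ be finite index normal subgroups of $V$ with trivial intersection. The regular covers $Y_j$ with groups $N_0\cap\theta^{-1}(V_j)$ form a tower whose degrees tend to infinity. All these groups contain $\Pi\cap N_0\cap\ker\theta$. This is the group of a finite cover $X^*$ of $X_m$, so $X^*$ lifts to every $Y_j$.

Let $s$ be the number of tori in $X^*$ lying over the boundary tori of $W$, and let $d$ be the degree with which one of them covers $T$. Since $Y_j$ is regular, $k(Y_j)\ge\deg(Y_j\to Y)/d$. Transfer $z$ to $X^*$ and map it to $Y_j$. This gives a real vector in $E_t(Y_j)$ with at most $s$ non-zero entries. The vector is non-zero, because it projects to a positive multiple of the image of $z$ in $H_1(\partial Y'_m;\R)$. The covering group preserves $E_t(Y_j)$ and permutes the coordinates transitively. So Lemma \ref{onevector} proves (i) with $c=1/(ds)$.

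For (ii), let $\sigma\in P$ be a primitive element of slope $t$. Choose a large $q$ such that $\sigma^q$ lies in the normal core of $\pi_1Y_0$. Apply Theorem \ref{geodesic} to $G=\Gamma(q\sigma)$, an axis covering the core of the filling, and the image of $\pi_1Y_0$. Here $C$ is the image of $P$. The pre-image of $N$ in $\Gamma$ defines a regular cover $\tY$ which factors through $Y_0$. The manifold $\Hy/N$ is the filling of $\tY$ along the slopes covering $t$. The $k(\tY)$ closed geodesics of Theorem \ref{geodesic} are the cores of its solid tori, and the dimension of their span is $\fr(t,\tY)$.
\end{proof}

\subsection{An example}
Let $Y$ be the exterior of the figure-8 knot, and take
\[
A=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
Then $\partial_0W$ has genus two. We may take $\gamma_1$ and $\gamma_2$ in the classes $a_1+b_1+b_2$ and $a_2+b_1$, whose intersection number is $1-1=0$. The cover $Y'_m$ has $k(Y')+2(m-1)$ boundary tori, and each of the slopes $(1\pm\sqrt5)/2$ has filling rank at least $m-1$. Every rational slope has the same filling rank in $Y'_m$ as in $Y'$. So if $Y'_m$ is filled along the slopes covering any one rational slope, the cores span a subspace of dimension at most $k(Y')$, however large $m$ is.

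The opposite behavior occurs for $A=tI$ with $t$ rational. The number of cores in the filling along $t$ again tends to infinity, but now the space of linear relations between them has constant dimension.

\end{document}
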